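\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Sc}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\\}

\begin{document}
\begin{center}
{\Large\bf Sharp consequences of a lower bound of the K-energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a Fano manifold whose K-energy is bounded from below, we prove that the
Chen-Tian functional $E_k$, $k\geq2$, is bounded from below on the metrics
$\omega\in2\pi c_1$ for which the first $k-1$ elementary symmetric functions of
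$\Ric(\omega)+\frac2{k-1}\omega$ are nonnegative. For $E_2$ this is just a lower
bound of the scalar curvature. The number of conditions and the constant are
optimal. We also prove that every $E_k$ is bounded from below on the metrics
whose Ricci form has at most one negative eigenvalue.
\end{abstract}

\section{Introduction}
K\"ahler-Einstein metrics on a Fano manifold $X$ of dimension $n$ are the
critical points of Mabuchi's K-energy $\nu$ on the space $\cK$ of K\"ahler
metrics in the class $2\pi c_1(X)$. By the work of Bando and Mabuchi
\cite{Ba-Ma}, their existence forces $\nu$ to be bounded from below. In their
study of the K\"ahler-Ricci flow, Chen and Tian \cite{Ch-Ti} placed the K-energy
in a family $E_0=\nu,E_1,\dots,E_n$, and it is natural to ask how far a lower
bound of $\nu$ passes to the other members. Song and Weinkove \cite{So-We} proved
that on a K\"ahler-Einstein manifold $E_1$ is bounded from below on $\cK$, and
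that every $E_k$ is bounded from below on the metrics with $\Ric\geq0$. Pali
\cite{Pal} then found the inequality $E_1\geq2\nu+C$, so that for $E_1$ a lower
bound of $\nu$ is enough. The converse is due to Chen, Li and Wang \cite{C-L-W}.

For $k\geq2$ a curvature condition is needed, since $E_k$ is not bounded from
below on $\cK$ by a result of Rubinstein \cite{Rub}. He also showed that on the
metrics with $\Ric>0$ a lower bound of $E_k$ is equivalent to a lower bound of
$\nu$ on $\cK$. The weakest curvature condition that we know in the literature is
that of H.~Li \cite{Li}, who proved $E_k\geq(k+1)\nu+C$ when
$\Ric(\omega)\geq-\frac2{k-1}\omega$. We show that no lower bound of the Ricci
tensor is needed.

For a real $(1,1)$-form $\alpha$ set
$s_j(\alpha):=\alpha^j\wedge\omega^{n-j}/\omega^n$. We call $\alpha$
\emph{$m$-nonnegative} with respect to $\omega$ if $s_j(\alpha)\geq0$ for
$1\leq j\leq m$. The condition is empty for $m=0$ and means $\alpha\geq0$ for
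$m=n$. Let
$$
\cK(m,\Lambda):=\{\omega\in\cK\,:\,\Ric(\omega)+\Lambda\omega
\text{ is $m$-nonnegative with respect to }\omega\}.
$$

\begin{theorem}
Let $X$ be a Fano manifold of dimension $n$, and let $1\leq k\leq n$,
$0\leq m\leq n$ and $\Lambda\geq0$. Then $E_k$ is bounded from below on
$\cK(m,\Lambda)$ if and only if the K-energy is bounded from below on $\cK$ and
$$
m\geq k-1,\qquad (k-1)\Lambda\leq2 .
$$
\end{theorem}

Pali's theorem is the sufficiency for $k=1$, $m=0$, and Li's is the sufficiency
for $m=n$. The main point here is the sufficiency for $m=k-1$. It follows from
part (A) of the next theorem.

\begin{theorem}
Let $X$ be a Fano manifold, $\omega\in\cK$ and $1\leq k\leq n$. There is a
constant $C_{k,\omega}$, which vanishes if $\omega$ is K\"ahler-Einstein, such that
$$
E_{k,\omega}(\omega')\geq(k+1)\,\nu_\omega(\omega')+C_{k,\omega}
$$
for every $\omega'\in\cK$ satisfying one of the following two conditions.

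\smallskip\noindent
{\rm(A)} $\omega'\in\cK(k-1,\Lambda)$ for some $\Lambda\geq0$ with
$(k-1)\Lambda\leq2$.

\smallskip\noindent
{\rm(B)} At every point, the polynomial
$t\mapsto(\Ric(\omega')+t\omega')^k\wedge\omega'^{\,n-k}/\omega'^{\,n}$ has at
most one positive root, counted with multiplicity.

\smallskip\noindent
Condition {\rm(B)} holds for all $k$ if $\Ric(\omega')$ has at most one negative
eigenvalue at every point.
\end{theorem}

For $k=1$ both conditions are empty. For $k=2$ condition (A) says only that the
scalar curvature $\Scal=2n\,s_1(\Ric)$ is at least $-4n$. The normalized
K\"ahler-Ricci flow satisfies $\Scal(\omega_t)\geq e^{-t}\min\Scal(\omega_0)$, so
this condition is preserved by the flow and is reached in finite time from any
initial metric. In (B) the negative eigenvalue may be arbitrarily large. We will
see in section 4 that, for $k\geq2$, one cannot replace $\Ric(\omega')$ in (B) by
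$\Ric(\omega')+\Lambda\omega'$ for any $\Lambda>0$.

The papers \cite{Pal,Li,Rub} write $E_k-(k+1)\nu$, up to a constant, as an
integral whose integrand is nonnegative under their hypotheses. That argument
extends to $m=k$. Under (A) or (B) the integrand has no sign, and we use two
deformations of the Ricci potential instead. A similar gain of one order was
obtained for conformal $\sigma_k$-curvature inequalities by Ge, Wang and Wei
\cite{G-W-W}, using fully nonlinear flows. Condition (B) is suggested by
Demailly's holomorphic Morse inequalities \cite{Dem}. The comparison of the energy
of a function with that of an envelope below it was used in dimension one by
Berman \cite{Ber1}.

\section{Energy functionals}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. All
functions are real and smooth, and $\|\cdot\|$ is the sup norm. We write
$\omega_v:=\omega+\ddb v$, whether or not this form is positive. We set
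$\fint:=(\int_X\omega^n)^{-1}\int_X$, and $\fint f:=\fint f\omega^n$ for a
function $f$.

\head{The G\aa rding cones.}
Let $\Gamma_k:=\{s_1>0,\dots,s_k>0\}$. Its closure $\overline\Gamma_k$ is the set
of $k$-nonnegative forms. We use the following facts from \cite{Gar}, see also
\cite[\S2]{Ha-La}. For fixed $k$ we have
$$
s_k(\alpha+t\omega)=\prod_{j=1}^k\big(t+\mu_j(\alpha)\big)
$$
with real numbers $\mu_1\leq\dots\leq\mu_k$. The function $\mu_1$ is concave,
$\overline\Gamma_k=\{\mu_1\geq0\}$, and
\begin{equation}\label{mono}
\mu_j(\alpha+\gamma)\geq\mu_j(\alpha)\qquad\text{for }\gamma\in\overline\Gamma_k .
\end{equation}
If $\alpha\in\Gamma_k$, the form $\alpha^{k-1}\wedge\omega^{n-k}$ is positive
definite. If also $k<n$, then $s_{k+1}(\alpha)\leq s_k(\alpha)^{1+1/k}$. This is
Maclaurin's inequality when $s_{k+1}(\alpha)>0$, and is trivial otherwise.

For $k\geq2$, condition (B) means $\mu_2(\Ric)\geq0$. There are two simple cases
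in which $\mu_2(\alpha)\geq0$. If $\alpha\in\overline\Gamma_{k-1}$, the derivative
$k\,s_{k-1}(\alpha+t\omega)$ is positive for $t>0$, so there is at most one
positive root. If $\alpha$ has at most one negative eigenvalue, then
$\alpha\geq-\gamma$ with $\gamma\geq0$ of rank at most one. Since
$\mu_2(-\gamma)=0$, we can apply \eqref{mono}. This proves the last assertion of
theorem 2.

\head{The Hessian energies.}
For $0\leq k\leq n$ and $0\leq j<n$ we set
$$
\cE_k(v):=\frac1{k+1}\sum_{l=0}^k\fint v\,s_l(\omega_v),\qquad
D_j(v):=\fint i\partial v\wedge\bar\partial v\wedge\omega_v^j\wedge\omega^{n-1-j}.
$$
Integration by parts gives $\frac d{dt}\cE_k(v)=\fint\dot v\,s_k(\omega_v)$ along
any path, and $D_j(v)=\fint v\,(s_j-s_{j+1})(\omega_v)$. The second identity
implies
\begin{align}
(k+1)(\cE_0-\cE_k)&=\sum_{j=0}^{k-1}(k-j)D_j,\label{ED}\\
D_j&=-(j+2)\cE_{j+1}+2(j+1)\cE_j-j\,\cE_{j-1}\qquad(j\geq1).\label{DE}
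\end{align}
If $\omega_v\in\overline\Gamma_k$, the functions $s_l(\omega_v)$, $l\leq k$, are
probability densities, and $D_j(v)\geq0$ for $j<k$. Hence
\begin{equation}\label{easy}
|\cE_k(v)|\leq\|v\|\quad\text{and}\quad\cE_k(v)\leq\cE_0(v)
\qquad\text{if }\omega_v\in\overline\Gamma_k .
\end{equation}

\head{The Chen-Tian functionals of the canonical class.}
Consider the mixed energy
$$
\langle u_0,\dots,u_n\rangle:=\sum_{j=0}^n\fint u_j\,
\omega_{u_0}\wedge\dots\wedge\omega_{u_{j-1}}\wedge\omega^{n-j}.
$$
It is symmetric, by integration by parts, and affine in each argument. Adding $f$
to $u_0$ increases it by $\fint f\,\omega_{u_1}\wedge\dots\wedge\omega_{u_n}$.
Exponents inside the brackets will denote repeated arguments.

Now let $X$ be Fano and $\omega\in\cK$. The Ricci potential $h_\omega$ is defined
by $\Ric(\omega)=\omega+\ddb h_\omega$ and $\fint e^{h_\omega}=1$. For
$\omega_\varphi\in\cK$ put $\psi:=h_\omega-\log(\omega_\varphi^n/\omega^n)$, so
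that $\Ric(\omega_\varphi)=\omega_\psi$. The definition of Chen and Tian
\cite{Ch-Ti} reads
\begin{equation}\label{def}
E_{k,\omega}(\omega_\varphi)=(n-k)\,\cE_n(\varphi)
-\langle\varphi^{n-k},\psi^{k+1}\rangle+(k+1)\,\cE_k(h_\omega),
\end{equation}
(compare \cite[\S2]{So-We}), and $\nu_\omega=E_{0,\omega}$. A change of the
reference metric changes $E_k$ by a constant. We have
$$
\langle\varphi^{n-k},\psi^{k+1}\rangle=(n+1)\,\cE_n(\varphi)
+\sum_{l=0}^k\fint(\psi-\varphi)\,\omega_\psi^l\wedge\omega_\varphi^{n-l},
$$
and $\psi-\varphi$ is the Ricci potential of $\omega_\varphi$ up to a constant.
Using \eqref{ED} with the background metric $\omega_\varphi$, we recover the
formula of Li \cite{Li} and Rubinstein \cite{Rub},
\begin{equation}\label{LR}
E_{k,\omega}(\omega')=(k+1)\,\nu_\omega(\omega')+R_k(\omega')-R_k(\omega),
\end{equation}
where, for any $\omega\in\cK$,
$$
R_k(\omega):=\sum_{j=0}^{k-1}(k-j)\fint i\partial h_\omega\wedge
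\bar\partial h_\omega\wedge\Ric(\omega)^j\wedge\omega^{n-1-j}.
$$

\section{Proof of theorem 2}
The two lemmas of this section hold on any compact connected K\"ahler manifold.

\begin{lem}\label{branch}
Let $2\leq k\leq n$. If $\mu_2(\omega_h)\geq0$ on $X$, then
$\cE_k(h)\leq\cE_0(h)$.
\end{lem}

\pf We lower $h$ until its form is almost $k$-nonnegative, moving it only at
points where $s_k$ is almost nonpositive.

\smallskip\noindent\emph{Step 1: the flow.}
Since $\mu_1$ is concave and positively homogeneous, at each point we have
$\mu_1(\alpha)=\min_{a\in S}a(\alpha)$, where $S$ is the compact convex set of
linear forms $a\geq\mu_1$. Each $a\in S$ satisfies $a(\omega)=1$ and is
nonnegative on semipositive forms. Let $da$ be the normalized Lebesgue measure of
$S$ in its affine hull. The pair $(S,da)$ is unitarily invariant. Hence it is
preserved by parallel transport, and its barycenter is $s_1$.

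Put $\theta:=\omega_h$ and $K:=1+\max_X\max_{a\in S}|a(\theta)|$. Fix
$0<\eps<\frac12$ and a smooth function $\rho$ on $\mathbb R$ with
$\max(0,-x)\leq\rho(x)\leq\max(0,-x)+\eps$. For $t\in[0,1]$ and $0<\delta<1$
define
\begin{gather*}
q_a(t,\alpha):=a(\alpha)+(1-t)\,\rho(a(\theta)),\qquad G:=\min_{a\in S}q_a,\\
F_\delta:=-\delta\log\Big(1+\int_Se^{-q_a/\delta}\,da\Big).
\end{gather*}
Then $\mu_1\leq G\leq\mu_1+K$, $G(0,\theta)\geq0$ and $G(1,\cdot)=\mu_1$. The
function $F_\delta$ is smooth, and it is concave and nondecreasing in $\alpha$. It
tends to $\min(0,G)$ as $\delta\to0$, uniformly for bounded $\alpha$. Moreover
\begin{equation}\label{F}
\min(0,G)-\delta\leq F_\delta\leq\min(0,s_1+K),
\end{equation}
where the upper bound follows from Jensen's inequality. Set $B:=K\osc h+1$ and
$N:=2B/\eps$, and consider
\begin{equation}\label{flow}
\dot v=NF_\delta(t,\omega_v)+\delta\,s_1(\ddb v),\qquad v_0=h,\qquad 0\leq t\leq1 .
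\end{equation}

\smallskip\noindent\emph{Step 2: estimates uniform in $\delta$.}
In this step $C$ may depend on $\eps$ but not on $\delta$. Let
$d\pi:=e^{(F_\delta-q_a)/\delta}da$, evaluated at $(t,\omega_v)$. This measure
has mass $p\leq1$. The linearization of the right-hand side of \eqref{flow} is
$$
Lf=N\int_Sa(\ddb f)\,d\pi+\delta\,s_1(\ddb f).
$$
By \eqref{F} and the maximum principle, $\min h-N\delta\leq v\leq\max h$.
Concavity gives
$F_\delta(t,\omega_v)-\int_Sa(\omega_v)\,d\pi\geq F_\delta(t,0)\geq-\delta$.
Therefore
$$
(\partial_t-L)v\geq N(p-\delta),\qquad
(\partial_t-L)\dot v=-N\int_S\rho(a(\theta))\,d\pi\geq-NKp .
$$
At $t=0$ we have $\dot v\geq-C\delta$. The maximum principle applied to
$\dot v+Kv$ gives, for small $\delta$,
\begin{equation}\label{speed}
\dot v\geq-B .
\end{equation}
With \eqref{F} this implies $s_1(\ddb v)\geq-C$.

Let $M(t)\geq0$ be the maximum of the real Hessian $\nabla^2v(\xi,\xi)$ over all
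unit tangent vectors $\xi$. The Laplacian of $v$ is bounded from below and
$\nabla v$ vanishes somewhere, so $|\nabla^2v|+|\nabla v|\leq C(1+M)$. Take a
maximizing $\xi$, and differentiate \eqref{flow} twice along the geodesic tangent
to $\xi$, in a parallel unitary frame. The function $F_\delta$ is concave in the
family $(q_a)$, and the second derivatives of $\rho(a(\theta))$ are bounded. Hence
$$
\nabla^2\dot v(\xi,\xi)\leq N\int_Sa(\nabla^2_{\xi,\xi}\,\ddb v)\,d\pi
+\delta\,s_1(\nabla^2_{\xi,\xi}\,\ddb v)+C .
$$
After commuting derivatives, the right-hand side is at most
$(L\nabla^2v)(\xi,\xi)+C(1+M)$. The first term is nonpositive because $\xi$ is
maximizing. Thus $M'\leq C(1+M)$ almost everywhere, and $|\nabla^2v|\leq C$.

For fixed $\delta$ the equation \eqref{flow} is uniformly parabolic and concave.
By the Evans-Krylov theorem \cite{Kry} and Schauder theory, these bounds imply
bounds of all derivatives. So the smooth solution exists on $[0,1]$.

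\smallskip\noindent\emph{Step 3: the energy.}
Now $o(1)$ refers to $\delta\to0$ with $\eps$ fixed, and $C$ depends on neither
$\eps$ nor $\delta$. Write $G=G(t,\omega_v)$. By step 2,
$\dot v=N\min(0,G)+o(1)$ uniformly. Then \eqref{speed} gives $G\geq-\eps$ for
small $\delta$, and so
$$
\min_{a\in S}\,\max_{0\leq s\leq1}a(\omega_v-s\theta)\geq-2\eps .
$$
By the minimax theorem, at each point there is an $s\in[0,1]$ such that
$\omega_v+2\eps\omega-s\theta\in\overline\Gamma_k$. From \eqref{mono} and the
hypothesis we obtain $\mu_2(\omega_v)\geq-2\eps$.

We also have $\mu_1(\omega_v)\geq-2K$, so $\mu_j+4K\geq\max(1,|\mu_j|)$ for all
$j$. At a point where $G<0$ we have $\mu_1<0$. There, either $\mu_2\geq0$ and
$s_k(\omega_v)\leq0$, or $|\mu_2|\leq2\eps$. In both cases
$$
s_k(\omega_v)\leq2\eps\,s_k(\omega_v+4K\omega)
=2\eps\lambda^{-k}s_k(\omega_{\lambda v}),\qquad\lambda:=\frac1{1+4K}.
$$
Multiplying by $N\min(0,G)$ and using the bounds of step 2, we get
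$$
\frac d{dt}\cE_k(v)\geq2\eps\lambda^{-k-1}\frac d{dt}\cE_k(\lambda v)-o(1).
$$
Since $\omega_{\lambda v}\in\overline\Gamma_k$, integration in $t$ and
\eqref{easy} give $\cE_k(h)\leq\cE_k(v_1)+C\eps+o(1)$.

At $t=1$ we have $\mu_1(\omega_{v_1})=G\geq-\eps$, so
$\omega_{sv_1}\in\overline\Gamma_k$ for $0\leq s\leq1-\eps$. By \eqref{easy} the
polynomial $s\mapsto\cE_k(sv_1)$, of degree at most $k+1$, is uniformly bounded on
$[0,\frac12]$. Its coefficients are therefore uniformly bounded, and
$$
\cE_k(v_1)\leq\cE_k((1-\eps)v_1)+C\eps\leq(1-\eps)\,\cE_0(v_1)+C\eps .
$$
Finally $\cE_0(v_1)\leq\cE_0(h)$, because $F_\delta\leq0$. We let $\delta\to0$ and
then $\eps\to0$.\eop

The optimal constant in (A) requires a finer inequality.

\begin{lem}\label{hodge}
Let $0\leq j<n$. If $\omega_h$ is $j$-nonnegative on $X$, then $D_j(h)\geq0$.
\end{lem}

\pf The case $j=0$ is clear, so let $j\geq1$. Replacing $h$ by $(1-\eps)h$, we
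may assume $\omega_h\in\Gamma_j$. Put $f:=s_j(\omega_h)>0$.

For every $b>0$ and every smooth $H$, the equation $s_j(\omega_v)=e^{bv+H}$ has a
unique smooth solution with $\omega_v\in\Gamma_j$. This version of the theorem of
Dinew and Ko{\l}odziej \cite{Di-Ko} is proved in \cite{Ko-Ng} for $b=1$, and the
general case follows by rescaling $\omega$. For $\beta\geq1$ and $t\geq1$ let
$v=v_t$ be the solution of
\begin{equation}\label{hess}
s_j(\omega_v)=f\,e^{\beta(v/t-h)} .
\end{equation}
This is Berman's regularization \cite{Ber2,Lu-Ng} of the envelope of $th$. The
comparison below was suggested by the variational use of the maximum principle in
\cite{E-N-V}. We have $v_1=h$, and $v_t$ is smooth in $t$ by the implicit function
theorem. We write $s_l=s_l(\omega_v)$ and $D_l=D_l(v)$. The constants $C$ depend
on neither $t$ nor $\beta$.

At a maximum of $v$ we have $s_j\leq1$, and at a minimum $s_j\geq1$. Hence
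$\|v\|\leq Ct$. Since $\omega_v\in\Gamma_j$, lemma \ref{branch} applies to $v$ with
$k=j+1$. With \eqref{DE} and \eqref{easy} it gives
\begin{equation}\label{growth}
D_j\geq-4(j+1)\|v\|\geq-Ct .
\end{equation}
At a maximum of $v-th$ we have $\omega_v\leq Ct\omega$, so $s_j\leq Ct^j$ at that
point. By \eqref{hess} this holds everywhere, with a larger $C$. Maclaurin's
inequality then gives
\begin{equation}\label{mac}
s_{j+1}\leq Ct\,s_j .
\end{equation}

The operator $Lu:=\ddb u\wedge\omega_v^{j-1}\wedge\omega^{n-j}/\omega^n$ is
elliptic, and the bilinear form $Q(u,u'):=-\fint u\,Lu'$ is symmetric and
nonnegative. Note that $Lv=s_j-s_{j-1}$ and $Q(v,v)=D_{j-1}$. Set
$$
c:=jt/\beta,\qquad y:=t\dot v,\qquad\tau:=v-y+c .
$$
Differentiating \eqref{hess} we find
$$
c\,Ly=(y-v)\,s_j,\qquad c\,L\tau=\tau s_j-c\,s_{j-1}.
$$
The second equation, evaluated at a minimum of $\tau$, shows that $\tau>0$. Its
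integral gives $\fint\tau s_j=c$. The first equation gives
$$
Q(y,v)=Q(y,y)+\frac1c\fint(y-v)^2s_j\geq0 .
$$
Consequently
\begin{equation}\label{tors}
\fint\tau s_{j-1}=\fint\tau s_j+Q(\tau,v)=c+D_{j-1}-Q(y,v)\leq c+D_{j-1}.
\end{equation}

By \eqref{DE}, the first variation of $D_j$ has density
$$
g:=-(j+2)s_{j+1}+2(j+1)s_j-j\,s_{j-1}.
$$
It satisfies $\fint g=0$ and $\fint vg=(j+2)D_j-jD_{j-1}$. Using $\tau>0$,
\eqref{mac} and \eqref{tors}, we obtain
\begin{align*}
t\frac d{dt}D_j&=\fint vg-\fint\tau g\\
&=(j+2)D_j-jD_{j-1}+(j+2)\fint\tau s_{j+1}-2(j+1)c+j\fint\tau s_{j-1}\\
&\leq(j+2)D_j+Ct^2/\beta .
\end{align*}
Thus $\frac d{dt}(t^{-j-2}D_j)\leq C\beta^{-1}t^{-j-1}$, and the right-hand side
is integrable on $[1,\infty)$. With \eqref{growth} this gives
$$
D_j(h)\geq t^{-j-2}D_j(v_t)-C/\beta\geq-Ct^{-j-1}-C/\beta .
$$
We let $t$ and $\beta$ tend to infinity.\eop

\noindent\emph{Proof of theorem 2.} Set $C_{k,\omega}:=-R_k(\omega)$. By
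\eqref{LR} we must show that $R_k(\omega')\geq0$. This is clear for $k=1$, so let
$k\geq2$. We take $\omega'$ as the background metric and put $h:=h_{\omega'}$.

Under (B), identity \eqref{ED} and lemma \ref{branch} give
$R_k(\omega')=(k+1)(\cE_0-\cE_k)(h)\geq0$.

Under (A), put $u:=h/(1+\Lambda)$. The form
$\omega'_u=(\Ric(\omega')+\Lambda\omega')/(1+\Lambda)$ is $(k-1)$-nonnegative, so
$D_j(u)\geq0$ for $j\leq k-1$ by lemma \ref{hodge}. As in \cite{Li}, we expand
$P(x):=\sum_{j<k}(k-j)x^j$ at $x=-\Lambda$. With $P_j:=P^{(j)}(-\Lambda)$ we get
$$
R_k(\omega')=\sum_{j=0}^{k-1}\frac{P_j}{j!}\,(1+\Lambda)^{j+2}D_j(u).
$$
The inequalities $P_j\geq0$ are due to Li \cite[Lemma A.1]{Li}. Here is a short
proof. Comparing coefficients gives $(k-1)P=x(x-1)P''+(k-(k-3)x)P'$.
Differentiating $j$ times, we find
$$
(j+1)(k-1-j)P_j=\big(k-j+(k-3-2j)\Lambda\big)P_{j+1}+\Lambda(1+\Lambda)P_{j+2}.
$$
For $j\leq k-2$ the coefficient of $P_{j+1}$ is at least $2-(k-1)\Lambda\geq0$.
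Since $P_k=0$ and $P_{k-1}>0$, descending induction concludes the proof.\eop

\section{Proof of theorem 1}
The sufficiency follows from theorem 2. The set $\cK(m,\Lambda)$ contains all the
metrics in $\cK$ with positive Ricci curvature. By the result of Rubinstein
\cite{Rub} recalled in the introduction, a lower bound of $E_k$ on this set forces
a lower bound of $\nu$ on $\cK$. It remains to prove, for $k\geq2$, that the two
numerical conditions are necessary.

We use Yau's theorem \cite{Yau} that every closed real $(1,1)$-form in
$2\pi c_1(X)$ is the Ricci form of a unique metric in $\cK$. Fix $\omega\in\cK$ and
a Hermitian metric on $K_X^{-1}$ with curvature $\omega$. For $0\leq p<n$ and $d$
large, Bertini's theorem gives sections $\sigma=(\sigma_1,\dots,\sigma_p)$ of
$K_X^{-d}$ which vanish transversally along a nonempty submanifold $Z$ of
codimension $p$. Near each point of $Z$ there are coordinates
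$z=(z',z'')\in\mathbb C^p\times\mathbb C^{n-p}$ in which
$|\sigma|^2=e^{g}|z'|^2$, with $g$ smooth. The standard potentials
$$
\chi_r:=\frac1d\log(|\sigma|^2+r^2)
$$
satisfy $\omega_{\chi_r}\geq0$. All the asymptotics below are for $r\to0$.

\begin{lem}\label{pert}
Let $w_r$ and $\eta_r$ tend to $0$ in $C^\gamma$ for some $\gamma\in(0,1)$, and
suppose that $\rho_r:=\Ric(\omega)+\ddb w_r\geq-C\omega$. Let $\omega_r\in\cK$ be
the metric with Ricci form $\rho_r+\ddb\eta_r$. Then $\omega_r\to\omega$
uniformly, and $E_{k,\omega}(\omega_r)=\sum_{l=2}^{k+1}\binom{k+1}lT_l+O(1)$, where
$$
T_l:=\fint i\partial\eta_r\wedge\bar\partial\eta_r\wedge(\ddb\eta_r)^{l-2}
\wedge\rho_r^{k+1-l}\wedge\omega_r^{n-k}.
$$
\end{lem}

\pf We have $\omega_r^n=e^{-w_r-\eta_r-c_r}\omega^n$ with constants $c_r\to0$. By
the inverse function theorem and uniqueness, $\omega_r$ has a potential which tends
to $0$ in $C^{2,\gamma}$. In \eqref{def} we have $\psi=h_\omega+w_r+c_r+\eta_r$,
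and we expand in powers of $\eta_r$. The term of degree $l\geq2$ is
$\binom{k+1}lT_l$. The other terms are integrals of bounded functions against
products of closed forms which lie in a fixed class and are at least $-C\omega$.
They are therefore bounded.\eop

\head{The condition $m\geq k-1$.}
We construct metrics in $\cK(k-2,0)$ along which $E_k\to-\infty$. Choose $\omega$
with $\Ric(\omega)>0$, and take
$$
p:=k-2,\qquad\delta:=r^{1/(k+1)},\qquad w_r:=\delta\chi_r .
$$
Then $\rho_r>0$ for small $r$. In one of the charts above, choose disjoint balls
$B(x,r)$ with centers $x\in Z$, in number comparable to $r^{-2(n-p)}$. Their total
volume is comparable to $r^{2p}$. Let $b\not\equiv0$ be a smooth nonincreasing
function on $[0,\infty)$ which vanishes on $[\frac12,\infty)$. For a small
constant $\kappa>0$ set
$$
\eta_r:=\kappa\delta\,b(|z-x|^2/r^2)\quad\text{on }B(x,r),
$$
and $\eta_r:=0$ outside the balls. Both $w_r$ and $\eta_r$ are
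$O(\delta|\log r|)$, with gradients $O(\delta/r)$. So lemma \ref{pert} applies with
any $\gamma<1/(k+1)$.

Rescaling $B(x,r)$ to the unit ball, we see that on $B(x,r)$
$$
\rho_r=\delta r^{-2}\big(\vartheta+O(r)\big),\qquad
\vartheta:=\frac{r^2}d\,\ddb\log\big(e^{g(x)}|z'|^2+r^2\big).
$$
The form $\vartheta$ is uniformly comparable to $\ddb|z'|^2$. Hence
$\vartheta^{p+1}=0$, and $s_1(\vartheta),\dots,s_p(\vartheta)$ have a positive
lower bound. On the balls $\Ric(\omega_r)=\delta r^{-2}(\vartheta+O(r+\kappa))$,
and outside them $\Ric(\omega_r)>0$. Thus $\omega_r\in\cK(k-2,0)$ when $\kappa$
and $r$ are small.

Since $\delta^{k+1}r^{-2k}r^{2p}=r^{-3}$, we have $|T_l|\leq C\kappa^lr^{-3}$. For
$l=2$ the identity $\vartheta^{k-1}=0$ improves this to $|T_2|\leq Cr^{-2}$. On
$B(x,r)$ we have
$$
i\partial\eta_r\wedge\bar\partial\eta_r\wedge\ddb\eta_r
=(\kappa\delta r^{-2}b')^3\,i\partial|z-x|^2\wedge\bar\partial|z-x|^2
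\wedge\ddb|z|^2 .
$$
The product of this form with $\vartheta^p\wedge\omega_r^{n-k}$ is nonpositive,
and it is negative where $b'\neq0$ and $z''\neq x''$. By scaling,
$T_3\leq-c\kappa^3r^{-3}$ for small $r$. The positive constants $c$ and $C$ do not
depend on $\kappa$. We fix $\kappa$ so small that $T_3$ dominates the terms with
$l\geq4$. Then $E_{k,\omega}(\omega_r)\to-\infty$.

\head{The condition $(k-1)\Lambda\leq2$.}
Let $(k-1)\Lambda>2$. Take $p:=k-1$, $d>2(1+\Lambda)$ and $\chi:=\chi_r$. By the
Aubin-Yau theorem \cite{Yau} we can solve
$$
\omega_\varphi^n=e^{h_\omega-\psi}\omega^n,\qquad
\psi:=(1+\Lambda)\chi-\Lambda\varphi .
$$
Then $\Ric(\omega_\varphi)+\Lambda\omega_\varphi=(1+\Lambda)\omega_\chi\geq0$, so
$\omega_\varphi\in\cK(m,\Lambda)$ for every $m$.

The functions $e^{h_\omega-(1+\Lambda)\chi}$ are bounded in $L^2$ and bounded away
from zero. By Ko{\l}odziej's estimate \cite{Kol}, the solutions of
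$\omega_u^n=e^{h_\omega-(1+\Lambda)\chi+c_r}\omega^n$ with $\sup u=0$ are
uniformly bounded, and so are the normalizing constants $c_r$. The maximum
principle applied to $\varphi-u$ gives $\|\varphi\|\leq C$.

Put $U:=|\sigma|^2+r^2$, $\lambda:=|\sigma|^2/U$ and
$T:=-\min\chi=-\frac2d\log r$. Outside $Z$,
$$
\omega_\chi=\lambda\,\omega_{\chi_0}+(1-\lambda)\,\omega
+d\,\lambda(1-\lambda)\,i\partial\chi_0\wedge\bar\partial\chi_0 .
$$
The first term has rank at most $p-1$ and is $O(1/U)$. The other two are
$O(r^2/U^2)$. Hence $s_l(\omega_\chi)\leq CU^{-l}$ and
$s_p(\omega_\chi)\leq Cr^2U^{-p-1}$. Integrating in $z'\in\mathbb C^p$ we find
$$
\fint\chi\,s_l(\omega_\chi)=O(1)\quad(l<p),\qquad
\fint(\chi+T)\,s_p(\omega_\chi)=O(1).
$$
The numbers $\fint\chi\,s_l(\omega_\chi)$ are at least $-T$, and they are
nonincreasing in $l$ because $D_l(\chi)\geq0$. So they equal $-T+O(1)$ for all
$l\geq p$. Since $\varphi$ is bounded and $\omega_\varphi,\omega_\chi\geq0$, it
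follows that
$$
\langle\chi^l,\varphi^{n+1-l}\rangle=\langle\chi^l,0^{n+1-l}\rangle+O(1)
=-\max(l-p,0)\,T+O(1).
$$
The function $\psi$ is an affine combination of $\chi$ and $\varphi$. When we
expand \eqref{def}, only the terms with $l=k+1$ and $l=k$ are unbounded, and
\begin{align*}
E_{k,\omega}(\omega_\varphi)
&=\big(2(1+\Lambda)^{k+1}-(k+1)\Lambda(1+\Lambda)^k\big)\,T+O(1)\\
&=(1+\Lambda)^k\big(2-(k-1)\Lambda\big)\,T+O(1)\longrightarrow-\infty .
\end{align*}
This completes the proof of theorem 1.\eop

\head{The sharpness of condition (B).}
Let $k\geq2$ and $\Lambda>0$. We show that $E_k$ is not bounded from below on the
metrics $\omega'\in\cK$ for which $\Ric(\omega')+\Lambda\omega'$ has at most one
negative eigenvalue at every point.

Start from $\hat\omega\in\cK$ with $\Ric(\hat\omega)>0$, and from coordinates which
are orthonormal at their center $x$. Let $\alpha$ be the constant diagonal form
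with entries $0$ and $-\Lambda/2$, followed by $k-2$ ones and $n-k$ zeros. Let $q$
be the Hermitian quadratic form with $\ddb q=\alpha-\Ric(\hat\omega)_x$. Take a
smooth function $\zeta:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$
on $[2,\infty)$. The functions $w=q\cdot\zeta(\log|z|/\log\eps)$ tend to $0$ in
$C^1$ as $\eps\to0$, and
$$
\Ric(\hat\omega)+\ddb w=(1-\zeta)\Ric(\hat\omega)+\zeta\alpha+o(1).
$$
Fix a small $\eps$, and let $\omega\in\cK$ have this Ricci form. By lemma
\ref{pert} it is close to $\hat\omega$. So $\Ric(\omega)>-\Lambda\omega$ on $X$,
and
$$
i\,dz_1\wedge d\bar z_1\wedge\Ric(\omega)^{k-1}\wedge\omega^{n-k}<0
$$
on a neighborhood of $x$.

Let $b\not\equiv0$ be a cut-off function supported in this neighborhood. We apply
lemma \ref{pert} with $\gamma=\frac14$, $w_r=0$ and
$\eta_r=r^{1/2}\,b\,\cos(\operatorname{Re}z_1/r)$. The restriction of $\ddb\eta_r$
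to $\ker dz_1$ is $O(r^{1/2})$. Hence, for small $r$, the form
$\Ric(\omega_r)+\Lambda\omega_r$ has at most one negative eigenvalue at every
point. In $T_l$ each factor $1/r$ comes with a factor $dz_1$ or $d\bar z_1$, so
$T_l=O(r^{l/2-2})$. The displayed inequality gives $T_2\leq-c/r$ with $c>0$.
Therefore $E_{k,\omega}(\omega_r)\to-\infty$.

\end{document}
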